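\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\T}{\mathbb R/\pi\mathbb Z}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Jop}{\mathcal J}
\newcommand{\dom}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Essentially singular limits in the full range]{Essentially singular limits of Jacobi operators:\\ the full range, the limiting phase, and sharp regularity}
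\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B36, 47B25, 47B10, 39A06, 81Q10}
\keywords{Jacobi operators; self-adjoint extensions; norm resolvent convergence; turning points; spectral averaging; higher-order squeezing}

\begin{document}

\begin{abstract}
Let $J(\lambda)$ be a Jacobi operator with off-diagonal entries $a_n\sim n^\alpha$ and diagonal entries $\lambda f_n\sim\lambda n^\beta$. For regular coefficients and $\beta>\alpha>4/3$, Fischer, Burgarth and Lonigro proved that $J(\lambda)$ accumulates, as $\lambda\to0$ and in the strong resolvent sense, exactly at the self-adjoint extensions of $J(0)$. They asked whether $\alpha>1$ suffices. We prove that it does, with convergence of the resolvents in trace norm. We compute which extension is approached as a function of $\lambda$, and we find the exact order of the distance to the set of extensions. The convergence theorem holds whenever $f_n=n^\beta(1+o(\log n/n))$, and it becomes false if $o$ is replaced by $O$. For arbitrary limit circle coefficients $a_n$, under a one-sided ratio condition on $f_n$, it remains true in Hilbert--Schmidt norm once a set of couplings of density zero is removed.

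For the $k$-photon squeezing operator we deduce that the limits of its regularizations form one explicit circle in the $k$-dimensional torus of rotation-invariant extensions.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric operator with several self-adjoint extensions does not determine a time evolution. A common remedy is to add a term which makes the operator self-adjoint, and then to let its strength tend to zero. One then has to decide whether the regularized operators converge, to which extension, and how fast.

We answer these questions for the Jacobi matrices
\[
\Jop(\lambda)=\begin{pmatrix}
\lambda f_0&a_0&0&\cdots\\
a_0&\lambda f_1&a_1&\cdots\\
0&a_1&\lambda f_2&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},\qquad a_n\sim n^\alpha,\quad f_n\sim n^\beta,\quad \beta>\alpha>1 .
\]
Under the assumptions below, the associated operator $J(\lambda)$ is self-adjoint for $\lambda>0$, and $J(0)$ has a circle of self-adjoint extensions. Our main result (Theorem~\ref{thm:main}) says that $J(\lambda)$ approaches this circle in the trace norm of the resolvent while it turns around it. The angle is an explicit affine function of $\lambda^{-1/(\beta-\alpha)}$, up to an error which tends to zero.

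One might hope that the approach to the circle needs no regularity of the coefficients. This is false: a relative change of $f_n$ of size $O(\log n/n)$ can destroy it, although a change of size $o(\log n/n)$ cannot (Theorem~\ref{thm:sharp}). However, the failure is confined to rare values of $\lambda$. For a class of coefficients with no prescribed asymptotics, $J(\lambda)$ approaches the circle along a set of density one and accumulates at each of its points (Theorem~\ref{thm:general}).

\subsection{Previous results}

The problem is due to Fischer, Burgarth and Lonigro \cite{FBL}. They assume two-term expansions of $a_n$ and $f_n$ with relative error $O(n^{-2})$, a bound on the variation of $f_n/a_n$, and $\beta>\alpha>4/3$. They prove that each sequence $\lambda_j\to0$ has a subsequence along which $J(\lambda_j)$ converges to a self-adjoint extension of $J(0)$ in the strong resolvent sense, and that all extensions occur \cite[Theorem~2.7]{FBL}. They call this an \emph{essentially singular limit}. The exponent $4/3$ comes from dominating the square-summable solutions by the single sequence $n^{-\alpha/2+1/6}$, and the range $1<\alpha\le4/3$ is left open in \cite[Section~4.7]{FBL}. The introduction of \cite{FBL} also asks how general the phenomenon is for deficiency indices $(1,1)$. Later work treats extensions and deficiency indices of other bosonic operators \cite{FKBL,FSBL} and the semiclassical dynamics of a fixed extension \cite{Ter}. We know of no later improvement of the limit theorem.

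In the limit circle case, Hilbert--Schmidt convergence of resolvents is classical for truncations with suitable boundary conditions \cite{BEWZ}. The description of the extensions by asymptotics at infinity can be found in \cite{Yaf}. Discrete WKB approximations and their matching to Airy functions are also well established \cite{CC,GBV,FK}; we prove the version that we need. From \cite{FBL} we take the division into three regions, the substitution \eqref{eq:y}, and the backward Riccati iteration. The main difference is that we bound the whole Green kernel by a weight which depends on $\lambda$ and has uniformly small tails.

Three further ideas are adapted from other contexts. Theorem~\ref{thm:general} uses Cauchy averaging, as in Lloyd's model \cite{Llo} and in spectral averaging \cite{SW}. Theorem~\ref{thm:sharp} uses a sign-type perturbation, familiar from constructions of embedded eigenvalues; see \cite{Liu}. Our bound on singular values uses a partition argument from the theory of Volterra operators \cite{EEH}.

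\subsection{Connection with higher-order squeezing}

For $k\ge3$ the operator $(a^\dagger)^k+a^k$ is a direct sum of $k$ limit circle Jacobi operators. The extensions which respect this decomposition form a $k$-dimensional torus. Adding $K(a^\dagger a)^h$ with $h>k/2$ and $K>0$ restores self-adjointness. By \cite[Theorem~2.11]{FBL}, the limits as $K\to0$ lie in the torus, and any one coordinate can be prescribed. We show that one coordinate determines all the others, and we identify the set of limits (Theorem~\ref{thm:squeezing}).

\subsection{Outline}

Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves Theorem~\ref{thm:general} and derives Theorem~\ref{thm:main} from an estimate on generalized eigenvectors. That estimate and the counterexample are proved in Section~\ref{sec:asym}. Section~\ref{sec:squeezing} treats squeezing operators.

\section{Setting and main results}\label{sec:main}

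\subsection{Jacobi operators with vanishing diagonal perturbations}

Let $\N=\{0,1,\dots\}$. Let $(e_n)$ be the standard basis of $\ell^2=\ell^2(\N)$, and let $\ell_0$ be its linear span. We write $s_j(X)$ for the singular values of $X$ and put $\|X\|_p=(\sum_js_j(X)^p)^{1/p}$. Throughout, $a_n>0$ and $f_n\ge0$. The letters $c,C$ denote positive constants independent of $\lambda$, $\theta$ and the indices, and $x\asymp y$ means $cy\le x\le Cy$.

\begin{definition}
For $\lambda\ge0$ and a sequence $u$, put
\[
(\Jop(\lambda)u)_n=a_nu_{n+1}+\lambda f_nu_n+a_{n-1}u_{n-1},\qquad a_{-1}=0 .
\]
The operator $J(\lambda)$ is the closure in $\ell^2$ of the restriction of $\Jop(\lambda)$ to $\ell_0$. A \emph{solution} at energy $z$ is a sequence with $(\Jop(\lambda)u)_n=zu_n$ for all $n\ge1$.
\end{definition}

Choose $w_0>0$, and define $w_n$ and $g_n$ by
\[
a_nw_nw_{n+1}=1,\qquad g_n=f_nw_n^2 .
\]
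Then $u_n=w_n\hat u_n$ is a solution if and only if
\begin{equation}\label{eq:hat}
\hat u_{n+1}+\hat u_{n-1}+(\lambda g_n-zw_n^2)\hat u_n=0\qquad(n\ge1).
\end{equation}
For $\lambda=z=0$ the real solutions are therefore the multiples of the sequences
\[
\chi^\theta_n=w_n\cos(n\pi/2+\theta).
\]
Thus $J(0)$ fails to be self-adjoint exactly when $w\in\ell^2$. In that case its self-adjoint extensions are the operators $J_\theta$, $\theta\in\T$, which act as $\Jop(0)$ on $\dom(J(0))+\Cx\chi^\theta$. The parameter used in \cite{FBL} is $t=-w_0^2\cot\theta$. For self-adjoint $J(\lambda)$ we write
\[
R(\lambda)=(J(\lambda)-\iu)^{-1},\qquad R_\theta=(J_\theta-\iu)^{-1}.
\]
By \eqref{eq:resid} below, any other nonreal point can replace $\iu$ in our convergence results.

\begin{hypothesis}\label{hyp}
There are $\beta>\alpha>1$ and $c_a\in\R$ such that
\begin{enumerate}[(i)]
\item $a_n=n^\alpha\bigl(1+c_a/n+O(n^{-2})\bigr)$;
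\item $f_n=n^\beta\bigl(1+o(\log n/n)\bigr)$.
\end{enumerate}
\end{hypothesis}

Under this hypothesis $J(\lambda)$ is self-adjoint for $\lambda>0$, and we fix $w_0$ so that $a_nw_n^2\to1$ (Lemma~\ref{lem:basic}). We put
\[
\delta=\beta-\alpha,\qquad N=(2/\lambda)^{1/\delta},\qquad
I_\delta=\int_0^1\arccos(x^\delta)\,dx=\int_0^{\pi/2}(\cos t)^{1/\delta}\,dt,
\]
and
\[
\rho(\lambda)=\begin{cases}
\lambda^{(\alpha-1)/(2\delta+2)},&\alpha<2\delta+3,\\
\lambda\sqrt{\log(1/\lambda)},&\alpha=2\delta+3,\\
\lambda,&\alpha>2\delta+3.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. There is a function $\vartheta(\lambda)\in\T$, defined for small $\lambda>0$, with the following properties as $\lambda\to0$.
\begin{enumerate}[(i)]
\item For every $p>1/\alpha$, in particular for $p=1$, we have $\|R(\lambda)-R_{\vartheta(\lambda)}\|_p\to0$. In contrast, $\|R(\lambda)-R_\theta\|_{1/\alpha}=\infty$ for all $\lambda>0$ and all $\theta$.
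\item Every $\theta\in\T$ is the limit of $\vartheta(\lambda_j)$ for some sequence $\lambda_j\to0$.
\item If $f_n=n^\beta(1+O(1/n))$, then
\[
\min_\theta\|R(\lambda)-R_\theta\|\asymp\|R(\lambda)-R_{\vartheta(\lambda)}\|_2\asymp\rho(\lambda).
\]
\item If $f_n=n^\beta(1+c_f/n+o(1/n))$, then $\vartheta(\lambda)-\Theta(\lambda)\to0$ modulo $\pi$, where
\begin{equation}\label{eq:Theta}
\Theta(\lambda)=I_\delta\Bigl(\frac2\lambda\Bigr)^{1/\delta}-\frac{\pi\kappa}2-\frac\pi4,
\qquad \kappa=\frac{c_f-c_a+\alpha/2}{\delta}.
\end{equation}
\end{enumerate}
\end{theorem}

Since $\T$ is compact, (i) and (ii) give both assertions of \cite[Theorem~2.7]{FBL} for all $\alpha>1$ and in trace norm. Convergence of eigenvalues and eigenprojections follows from norm resolvent convergence. The assumptions of \cite{FBL} imply those of (iii) and (iv). In the situation of (iv) we get a complete classification: \emph{for $\lambda_j\to0$, the operators $J(\lambda_j)$ converge to $J_\theta$ if and only if $\Theta(\lambda_j)\to\theta$ modulo $\pi$}. This holds for strong, norm and trace norm convergence of the resolvents alike.

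\begin{remark}
The range $\beta>\alpha>1$ is the whole range of the problem. For $\alpha\le1$, $J(0)$ is self-adjoint by Carleman's criterion. For $\alpha>1$ and $f_n=n^\beta$ with $0<\beta\le\alpha$, $J(\lambda)$ is not self-adjoint for small $\lambda$ \cite{Yaf}. Note that the rate in (iii) refers to $\vartheta$; we claim no rate in (iv).
\end{remark}

The error term in Hypothesis~\ref{hyp}(ii) is optimal.

\begin{theorem}\label{thm:sharp}
Let $\beta>\alpha>1$, and let $(a_n)$ satisfy Hypothesis~\ref{hyp}(i). There are $f_n=n^\beta(1+O(\log n/n))$ and $\lambda_j\downarrow0$ such that $J(\lambda)$ is self-adjoint for all $\lambda>0$, but no subsequence of $J(\lambda_j)$ converges in the strong resolvent sense.
\end{theorem}

The next theorem shows that such sequences are exceptional. It assumes no asymptotics of either coefficient.

\begin{theorem}\label{thm:general}
Suppose that $J(\lambda)$ is self-adjoint for all $\lambda>0$ but not for $\lambda=0$, and that $g_{n+1}=O(g_n)$. Then there is a measurable set $\mathcal G\subset(0,\infty)$ with $|\mathcal G\cap(0,s)|/s\to1$ as $s\to0$ such that:
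\begin{enumerate}[(i)]
\item $\min_\theta\|R(\lambda)-R_\theta\|_2\to0$ as $\lambda\to0$ in $\mathcal G$;
\item for every $\theta$ there are $\lambda_j\in\mathcal G$ with $\lambda_j\to0$ and $\|R(\lambda_j)-R_\theta\|_2\to0$.
\end{enumerate}
\end{theorem}

For example, if $(a_n)$ satisfies Hypothesis~\ref{hyp}(i), it is enough that $f_n/a_n\to\infty$ and $f_{n+1}=O(f_n)$. The condition on $g_n$ cannot be omitted; see Remark~\ref{rem:single}.

The technical input for Theorem~\ref{thm:main} is the following result, which also defines $\vartheta$. Put
\[
\mu_n=\min\bigl\{1,\,(|1-n/N|+N^{-2/3})^{1/2}\bigr\}.
\]

\begin{theorem}\label{thm:asym}
Assume Hypothesis~\ref{hyp}. For small $\lambda>0$ there is a nonzero real solution $u^\lambda\in\ell^2$ at energy $0$, unique up to a factor. Normalize it and define $\vartheta=\vartheta(\lambda)$ by $(u^\lambda_0,u^\lambda_1)=(\chi^\vartheta_0,\chi^\vartheta_1)$.
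\begin{enumerate}[(i)]
\item There is a nondecreasing sequence $1\le\Gamma_n=n^{o(1)}$, independent of $\lambda$, such that every solution $v$ at energy $0$ satisfies
\[
|v_mu^\lambda_n|\le C(|v_0|+|v_1|)\,\omega_m\omega_n\quad(m\le n),
\qquad\omega_n=\frac{\Gamma_n}{(n+1)^{\alpha/2}\mu_n^{1/2}}.
\]
If $f_n=n^\beta(1+O(1/n))$, then $(\Gamma_n)$ is bounded.
\item Assertion (iv) of Theorem~\ref{thm:main} holds for this function $\vartheta$.
\end{enumerate}
\end{theorem}

\subsection{Application to higher-order squeezing operators}

Let $k\ge3$ be an integer and let $h>k/2$. Let $A_{k,h}(K)$ be the closure of $(a^\dagger)^k+a^k+K(a^\dagger a)^h$ on the span of the Fock states $\phi_n$. Here $a\phi_n=\sqrt n\,\phi_{n-1}$ and $a^\dagger\phi_n=\sqrt{n+1}\,\phi_{n+1}$. As in \cite[Proposition~2.9]{FBL}, the bases $(\phi_{m+nk})_{n\in\N}$ give
\begin{equation}\label{eq:sum}
A_{k,h}(K)=k^{k/2}\bigoplus_{m=0}^{k-1}J^{(m)}(k^\delta K),\qquad\delta=h-k/2,
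\end{equation}
where $J^{(m)}$ has the coefficients
\begin{equation}\label{eq:coeff}
a_n^{(m)}=\prod_{l=1}^k\Bigl(n+\frac{m+l}k\Bigr)^{1/2},\qquad f_n^{(m)}=\Bigl(n+\frac mk\Bigr)^h.
\end{equation}

\begin{theorem}\label{thm:squeezing}
Put
\[
A_k^\theta=k^{k/2}\bigoplus_{m=0}^{k-1}J^{(m)}_{\theta-\pi m/(2k)},\qquad
\theta(K)=\frac{I_\delta}k\Bigl(\frac2K\Bigr)^{1/\delta}+\frac\pi{8\delta}-\frac\pi4 .
\]
Then $\|(A_{k,h}(K)-\iu)^{-1}-(A_k^{\theta(K)}-\iu)^{-1}\|_p\to0$ as $K\downarrow0$, for every $p>2/k$. In particular, the strong resolvent limits of $A_{k,h}(K)$ along sequences $K_j\downarrow0$ are exactly the operators $A_k^\theta$, $\theta\in\T$. This set does not depend on $h$.
\end{theorem}

For instance, $k=3$ and $h=2$ give $\theta(K)=\pi/(3K^2)$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

After some preliminaries we prove Theorem~\ref{thm:general}, which needs no asymptotic analysis. We then deduce Theorem~\ref{thm:main} from it and from Theorem~\ref{thm:asym}.

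\subsection{Preliminaries}

We use the following standard facts; see \cite[Chapter~16]{Sch} and \cite{Sim}. The adjoint $J(\lambda)^*$ acts as $\Jop(\lambda)$ on all $u\in\ell^2$ with $\Jop(\lambda)u\in\ell^2$. The operator $J(\lambda)$ fails to be self-adjoint if and only if all solutions at one energy, equivalently at every energy, lie in $\ell^2$. The Wronskian $W_n[u,v]=a_n(u_nv_{n+1}-u_{n+1}v_n)$ of two solutions of the same equation is independent of $n$.

Let $w\in\ell^2$. Let $P,Q$ be given by $(\Jop(0)-\iu)P=0$, $P_0=1$, and $(\Jop(0)-\iu)Q=e_0$, $Q_0=0$. The map $\theta\mapsto m_\theta=\langle e_0,R_\theta e_0\rangle$ is a homeomorphism of $\T$ onto the boundary of the open Weyl disc
\[
\mathbb D=\{\zeta\in\Cx:\|\zeta P+Q\|^2<\Imag\zeta\}.
\]
Each $R_\theta$ is Hilbert--Schmidt, and $R_\theta-R_{\theta'}$ has the rank one kernel $(m_\theta-m_{\theta'})P_mP_n$. In particular, $\|R_\theta-R_{\theta'}\|_p\to0$ as $\theta'\to\theta$, for all $p$.

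Finally, let $T_1,T_2$ be closed and $X$ bounded, and suppose that $G_j=T_j^{-1}$ and $R_j=(T_j+X)^{-1}$ exist as bounded operators. Since $R_j=(1-R_jX)G_j=G_j(1-XR_j)$, we have
\begin{equation}\label{eq:resid}
R_1-R_2=(1-R_1X)(G_1-G_2)(1-XR_2).
\end{equation}

\begin{lemma}\label{lem:basic}
Under Hypothesis~\ref{hyp}(i), there is a unique $w_0$ for which $a_nw_n^2\to1$. If also $f_n/a_n\to\infty$, then for $\lambda>0$ the operator $J(\lambda)$ is self-adjoint on the domain of $F=\operatorname{diag}(f_n)$.
\end{lemma}

\begin{proof}
The numbers $t_n=\log(a_nw_n^2)$ satisfy $t_n+t_{n+1}=\log(a_{n+1}/a_n)\to0$ and $t_{n+1}-t_{n-1}=\log(a_{n+1}a_{n-1}/a_n^2)=O(n^{-2})$. So $t_{2n}$ and $t_{2n+1}$ have opposite limits, and exactly one choice of $w_0$ makes them zero. If $f_n/a_n\to\infty$, then $\|J(0)\psi\|\le\eps\|F\psi\|+C_\eps\|\psi\|$ on $\ell_0$ for each $\eps>0$, and the Kato--Rellich theorem applies.
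\end{proof}

\begin{lemma}\label{lem:compact}
Let $w\in\ell^2$ and $\lambda_j\to0$, with each $J(\lambda_j)$ self-adjoint. Suppose that $\sup_j\sum_{n>r}\|R(\lambda_j)e_n\|^2\to0$ as $r\to\infty$. Then a subsequence of $R(\lambda_j)$ converges in Hilbert--Schmidt norm to some $R_\theta$.
\end{lemma}

\begin{proof}
The matrices $R(\lambda_j)$ are symmetric, with entries bounded by $1$. By assumption they are approximated by their finite corners in Hilbert--Schmidt norm, uniformly in $j$. So a subsequence converges in that norm to some $X$, and the adjoints converge to $X^*$. For $\psi\in\ell_0$ we have $X(J(0)-\iu)\psi=\psi$, so $X$ has dense range. The Trotter--Kato theorem \cite[Theorem~VIII.22]{RS} now shows that $X=(T-\iu)^{-1}$ with $T$ self-adjoint. The same identity shows that $T$ extends $J(0)$.
\end{proof}

\subsection{Averaging over the coupling}

In this subsection we make the assumptions of Theorem~\ref{thm:general}. Thus $w\in\ell^2$, and $g_{n+1}\le\gamma g_n$ for $n\ge n_0$, with some $\gamma\ge1$.

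For $l>n_0$, let $J^l(\lambda)$ be the corner $0\le m,n\le l$ of $\Jop(\lambda)$, with $-\iu w_l^{-2}$ added to the last diagonal entry. Put
\[
M_n^l(\lambda)=\langle e_n,(J^l(\lambda)-\iu)^{-1}e_n\rangle\qquad(\Imag\lambda\le0).
\]
Since $f_n\ge0$, the imaginary part of $J^l(\lambda)-\iu$ is at most $-1$. Hence $M^l_n$ is a rational function with $|M_n^l|\le1$ and $\Imag M_n^l\ge0$ on the closed lower half-plane. Let $\lambda>0$. On each vector of the dense set $(J(\lambda)-\iu)\ell_0$, the contractions $(J^l(\lambda)-\iu)^{-1}\oplus0$ agree with $R(\lambda)$ for large $l$. Therefore
\begin{equation}\label{eq:trunc}
M_n^l(\lambda)\to\langle e_n,R(\lambda)e_n\rangle,\qquad\Imag M^l_n(\lambda)\to\|R(\lambda)e_n\|^2\qquad(l\to\infty).
\end{equation}

At imaginary coupling these functions are continued fractions with positive entries.

\begin{lemma}\label{lem:cf}
For $s>0$ put $b_n=sg_n+w_n^2$, and define $x_{l+1}=1$ and $x_n=b_n+1/x_{n+1}$ for $n\le l$. There is $c>0$, independent of $s$, $l$ and $n$, such that
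\[
x_n\ge c,\qquad|M_n^l(-\iu s)|\le w_n^2/c,\qquad M_0^l(-\iu s)=\iu w_0^2/x_0.
\]
\end{lemma}

\begin{proof}
Multiply $J^l(-\iu s)-\iu$ on both sides by $\operatorname{diag}(w_n)$. The result has off-diagonal entries $1$ and diagonal entries $-\iu b_n$, except that the last one is $-\iu(b_l+1)$. Taking Schur complements gives
\[
M_n^l(-\iu s)=\frac{\iu w_n^2}{x_n+x_n'},\qquad x_0'=0,\quad x'_{n+1}=\frac1{b_n+x_n'}>0 .
\]
It remains to bound $x_n$ from below. For $n<n_0$ we use $x_n\ge w_n^2$. For $n\ge n_0$ we claim that $1/x_n\le\tau_n:=\sqrt\gamma+\sum_{j>n}w_j^2$. This is clear for $n=l$ and $n=l+1$. If it holds for $n+2$, then $x_{n+1}\le\gamma b_n+w_{n+1}^2+\tau_{n+2}\le\gamma b_n+\tau_n$. Hence
\[
x_n\ge b_n+\frac1{\gamma b_n+\tau_n}\ge b_n+\frac1{\tau_n}-\frac{\gamma b_n}{\tau_n^2}\ge\frac1{\tau_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
The Poisson kernel of the point $-\iu s$ is at least $1/(2\pi s)$ on $(0,s)$. Apply the Poisson formula to $\Imag M^l_n$ and let $l\to\infty$. By \eqref{eq:trunc} and Lemma~\ref{lem:cf},
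\[
\frac1s\int_0^s\|R(\lambda)e_n\|^2\,d\lambda\le Cw_n^2\qquad(s>0,\ n\in\N).
\]
Choose $0<\sigma_n\uparrow\infty$ with $\sum\sigma_nw_n^2<\infty$, and put $\Xi(\lambda)=\sum_n\sigma_n\|R(\lambda)e_n\|^2$. Then $|\{\lambda\in(0,s):\Xi(\lambda)>T\}|\le Cs/T$ for all $T>0$.

Let $d(\lambda)=\min_\theta\|R(\lambda)-R_\theta\|_2$. By Lemma~\ref{lem:compact}, $d(\lambda)\to0$ as $\lambda\to0$ within $\{\Xi\le T\}$. As $T$ is arbitrary, each set $\{d>1/j\}$ has density zero at $0$. Choose $s_j>0$ with $s_{j+1}\le s_j/2$ such that this set meets $(0,s)$ in measure at most $s/j$ whenever $s\le s_j$. Then $\mathcal G=\bigcup_j\{\lambda\in(s_{j+1},s_j]:d(\lambda)\le1/j\}$ has density one and satisfies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By Montel's theorem, a subsequence of $M_0^l$ converges in the open lower half-plane to a function $M$. For $\lambda>0$ put $M(\lambda)=\langle e_0,R(\lambda)e_0\rangle$.

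We first show that each limit point $\zeta$ of $M(-\iu s)$, $s\to0$, lies in the open disc $\mathbb D$. In Lemma~\ref{lem:cf} we have $c\le x_n\le b_n+1/c$. Let $l\to\infty$ and then $s\to0$ along diagonal subsequences. We obtain numbers $x_n\in[c,C]$ with $x_n=w_n^2+1/x_{n+1}$ and $\zeta=\iu w_0^2/x_0$. Put $\hat u_0=\iu w_0/x_0$, $\hat u_{n+1}=\hat u_n/(\iu x_{n+1})$ and $u_n=w_n\hat u_n$. Then $(\Jop(0)-\iu)u=e_0$ and $u_0=\zeta$, so $u=\zeta P+Q$. The numbers $\Phi_n=x_n|\hat u_n|^2$ satisfy
\[
\Phi_0=\Imag\zeta,\qquad\Phi_n-\Phi_{n+1}=|u_n|^2,\qquad\Phi_n/\Phi_{n+1}=1+w_n^2x_{n+1}.
\]
As $\sum w_n^2x_{n+1}<\infty$, we get $\Imag\zeta-\|u\|^2=\lim\Phi_n>0$. Thus $\zeta\in\mathbb D$.

Next let $r\in\N$. Integrate $M_0^l(\lambda)^r/\lambda$ around the part of the annulus $\eps\le|\lambda|\le1$ in the fourth quadrant, and let $l\to\infty$. Each arc contributes at most $\pi/2$, so
\begin{equation}\label{eq:rotate}
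\Bigl|\int_\eps^1M(s)^r\,\frac{ds}s-\int_\eps^1M(-\iu s)^r\,\frac{ds}s\Bigr|\le\pi .
\end{equation}
Let $\pi_\eps$ be the probability measure on $[\eps,1]$ proportional to $ds/s$. A dyadic decomposition shows that $\pi_\eps(\mathcal G\cap(0,s))\to1$ as $\eps\to0$, for each $s>0$. Along some sequence $\eps\to0$, the images of $\pi_\eps$ under $M(s)$ and $M(-\iu s)$ converge weakly to probability measures $\nu$ and $\nu'$. By (i), $\nu$ is supported on $\partial\mathbb D$. By the first step, $\nu'$ is supported in $\mathbb D$. By \eqref{eq:rotate}, they give the same integral to every polynomial in $\zeta$.

Let $H\ge0$ be continuous on $\partial\mathbb D$ and not identically zero. Its harmonic extension is positive in $\mathbb D$ and is a uniform limit of real parts of polynomials. Hence $\int H\,d\nu=\int H\,d\nu'>0$. So the support of $\nu$ is all of $\partial\mathbb D$. For each $\theta$ there are therefore $\lambda_j\in\mathcal G$ with $\lambda_j\to0$ and $M(\lambda_j)\to m_\theta$. By (i), $\|R(\lambda_j)-R_{\theta_j}\|_2\to0$ for some $\theta_j$. Then $m_{\theta_j}\to m_\theta$, so $\theta_j\to\theta$.
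\end{proof}

\begin{remark}\label{rem:single}
Let $w\in\ell^2$ be arbitrary, and choose $f_n$ so that $g_{2j+1}=0$ and $g_{2j}=1/w_{2j+1}$. By \eqref{eq:hat}, the solution at energy $0$ with $\hat u_0=1$ and $\hat u_1=0$ has $|u_{2j+1}|=\lambda w_{2j+1}(g_2+\dots+g_{2j})\ge\lambda$ for $j\geq1$. So $J(\lambda)$ is self-adjoint for $\lambda>0$. However, $F\chi^{\pi/2}=0$, so $J(\lambda)\psi\to J_{\pi/2}\psi$ on the core $\ell_0+\Cx\chi^{\pi/2}$ of $J_{\pi/2}$. Hence $J(\lambda)$ converges to this one extension in the strong resolvent sense, and Theorem~\ref{thm:general}(ii) fails.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume Hypothesis~\ref{hyp}, and let $\lambda$ be small. Note that $w_n\asymp(n+1)^{-\alpha/2}$ and $g_n\sim n^\delta$. We have $\mu_n\ge c$ outside $[N/2,2N]$, and $\sum_{N/2\le n\le2N}\mu_n^{-1}\le CN$. Hence, uniformly in $\lambda$,
\begin{equation}\label{eq:tail}
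\Omega_j:=\sum_{n\ge j}\omega_n^2\le C_\eps\,j^{1-\alpha+\eps}\qquad(j\ge1,\ 0<\eps<\alpha-1).
\end{equation}
If $(\Gamma_n)$ is bounded, we may take $\eps=0$. This estimate needs only $\alpha>1$.

\emph{Step 1: reduction to energy zero.}
Let $B=-\iu\langle e_0,\cdot\rangle e_0$. For $\lambda\ge0$ define $v^\lambda$ by $(\Jop(\lambda)+B)v^\lambda=0$ and $v^\lambda_0=1$. Consider the symmetric kernels given for $m\le n$ by
\[
G(\lambda)_{mn}=\frac{v^\lambda_mu^\lambda_n}{W_0[v^\lambda,u^\lambda]},\qquad
(G_\theta)_{mn}=\frac{v^0_m\chi^\theta_n}{W_0[v^0,\chi^\theta]}.
\]
The first denominator equals $a_0u^\lambda_1+(\lambda f_0-\iu)u^\lambda_0$. Its modulus is $\asymp1$ because $u^\lambda$ is real and normalized. The same holds for the second. By Theorem~\ref{thm:asym} and \eqref{eq:hat}, both kernels are bounded by $C\omega_m\omega_n$. So they define operators with uniformly bounded Hilbert--Schmidt norms.

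The $n$th column of $G(\lambda)$ is eventually a multiple of $u^\lambda$. It therefore lies in $\dom(J(\lambda))$, and $J(\lambda)+B$ maps it to $e_n$. Moreover, $J(\lambda)+B$ is injective: if it annihilates $v$, then $0=\Imag\langle v,(J(\lambda)+B)v\rangle=-|v_0|^2$, and the recurrence gives $v=0$. As the operator is closed, $G(\lambda)=(J(\lambda)+B)^{-1}$. Likewise $G_\theta=(J_\theta+B)^{-1}$. Applying \eqref{eq:resid} in both directions, we get
\begin{equation}\label{eq:equiv}
s_j(R(\lambda)-R_\theta)\asymp s_j(G(\lambda)-G_\theta).
\end{equation}

\emph{Step 2: the upper bound.}
Put $L=\lambda^{-1/(\delta+1)}$. For $\lambda=z=0$, equation \eqref{eq:hat} propagates $(\hat u_{n-1},\hat u_n)$ by a rotation. Also $\lambda\sum_{j\le n}g_j\le C\lambda(n+1)^{\delta+1}\le C$ for $n\le L$. The initial data of $u^\lambda$ and $\chi^\vartheta$ agree, and those of $v^\lambda$ and $v^0$ differ by $O(\lambda)$. Gronwall's inequality thus gives
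\begin{equation}\label{eq:close}
|u_n^\lambda-\chi_n^\vartheta|+|v_n^\lambda-v_n^0|\le C\lambda(n+1)^{\delta+1}w_n\qquad(n\le L).
\end{equation}
For $\theta=\vartheta$ the two denominators differ by $O(\lambda)$. Using \eqref{eq:close} for $m\le n\le L$, and \eqref{eq:tail} for $n>L$, we find
\begin{equation}\label{eq:upper}
\|G(\lambda)-G_\vartheta\|_2^2\le C\lambda^2\sum_{n\le L}(n+1)^{2\delta+2-\alpha}+C_\eps L^{1-\alpha+\eps}.
\end{equation}
The right side tends to zero, and for $\eps=0$ it is $O(\rho(\lambda)^2)$.

\emph{Step 3: singular values.}
Let $G$ be $G(\lambda)$ or $G_\theta$, and let $j\ge1$. Partition $\N$ into intervals as follows. Take as singletons all $n<j$, and all $n\ge j$ for which $(\Omega_{n+1},\Omega_n]$ contains an integer multiple of $\Omega_j/j$. There are at most $2j$ singletons. The remaining indices form at most $j+1$ intervals $I$, each with $\sum_{n\in I}\omega_n^2\le\Omega_j/j$. The diagonal blocks of $G$ on these latter intervals have norm at most $C\Omega_j/j$.

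For each interval $I$ of the partition, the entries with $m\in I$ and $n>\sup I$ form an operator of rank at most one. The same is true of the transposed entries, and of the diagonal entry of a singleton. Thus $s_{9j+4}(G)\le C\Omega_j/j$. By \eqref{eq:tail}, it follows that $s_j(G(\lambda)-G_\vartheta)\le C_\eps j^{-\alpha+\eps}$. Now \eqref{eq:upper}, dominated convergence and \eqref{eq:equiv} give the convergence in (i).

On the span of $e_0,\dots,e_{j-1}$ we have $\|(J_\theta-\iu)\psi\|\le Cj^\alpha\|\psi\|$, so $s_j(R_\theta)\ge cj^{-\alpha}$. Since $FR(\lambda)$ is bounded, $s_j(R(\lambda))\le C_\lambda j^{-\beta}$. Hence $\|R_\theta\|_{1/\alpha}=\infty$ and $\|R(\lambda)\|_{1/\alpha}<\infty$. This completes the proof of (i). Part (ii) follows from (i) and Theorem~\ref{thm:general}(ii), and part (iv) is Theorem~\ref{thm:asym}(ii).

\emph{Step 4: the lower bound.}
Fix any $\theta$, and let $d=(G(\lambda)-G_\theta)e_0$. Then $d=c_1u^\lambda-c_2\chi^\theta$ with $|c_1|\asymp1$. Put $X_n=W_n[u^\lambda,\chi^\vartheta]$. Since $X_0=0$ and $W_n[\chi^\theta,\chi^\vartheta]$ is constant,
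\[
c_1X_n=W_n[d,\chi^\vartheta]-W_0[d,\chi^\vartheta],\qquad
|W_n[d,\chi^\vartheta]|\le\frac{|d_n|}{w_n}+\frac{|d_{n+1}|}{w_{n+1}}.
\]
Hence $\sum_nw_n^2X_n^2\le C\|d\|^2$. On the other hand, the two recurrences and \eqref{eq:close} give, for $n\le L$,
\[
X_n=\lambda\sum_{j=1}^nf_ju_j^\lambda\chi_j^\vartheta
=\lambda\sum_{j=1}^ng_j\cos^2(j\pi/2+\vartheta)+O(\lambda^2n^{2\delta+2}).
\]
Two consecutive squared cosines add up to $1$. So $X_n\ge c\lambda n^{\delta+1}$ for $C\le n\le cL$, and
\[
\|G(\lambda)-G_\theta\|^2\ge\|d\|^2\ge c\lambda^2\sum_{C\le n\le cL}n^{2\delta+2-\alpha}\ge c\rho(\lambda)^2 .
\]
Together with \eqref{eq:equiv} and \eqref{eq:upper}, this proves (iii).\qed

\section{Asymptotics of generalized eigenvectors}\label{sec:asym}

We now prove Theorem~\ref{thm:asym}. Until Section~\ref{sec:sharp} we assume Hypothesis~\ref{hyp}, the energy is $0$, and $N$ is large.

\subsection{Preliminary definitions and structure of the proof}

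The substitution
\begin{equation}\label{eq:y}
u_n=(-1)^na_n^{-1/2}y_n
\end{equation}
turns the recurrence into
\begin{equation}\label{eq:rec}
y_{n+1}+(1+\epsilon_n)y_{n-1}=2q_ny_n,\qquad
1+\epsilon_n=\frac{\sqrt{a_{n-1}a_{n+1}}}{a_n},\quad q_n=\frac{\lambda f_na_{n+1}^{1/2}}{2a_n^{3/2}}.
\end{equation}
Here $\epsilon_n=O(n^{-2})$, and $a_{n+1}^{1/2}a_n^{-3/2}=n^{-\alpha}(1+(\alpha/2-c_a)/n+O(n^{-2}))$. Take $\kappa$ from \eqref{eq:Theta} if $c_f$ exists, and put $\kappa=0$ otherwise. Fix an integer $n_0\ge2|\kappa|+4$ and write
\[
q_n=\Bigl(\frac{n+\kappa}N\Bigr)^\delta(1+\eta_n)\qquad(n\ge n_0).
\]
The numbers $\eta_n$ do not depend on $\lambda$, and $n\eta_n=o(\log n)$. In cases (iii) and (iv) of Theorem~\ref{thm:main} we have $n\eta_n=O(1)$ and $n\eta_n=o(1)$, respectively. With a sufficiently large constant $C_0$, define
\[
\Gamma_n=\exp\bigl(C_0\max_{n_0\le j\le n}j|\eta_j|\bigr),\qquad\Gamma_n=1\text{ for }n<n_0 .
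\]

Equation \eqref{eq:rec} has a turning point near $n=N$. Before it, solutions oscillate with amplitude about $\mu_n^{-1/2}$. The amplitude reaches $N^{1/6}$, as observed in \cite{FBL}, but only in a window of width about $N^{1/3}$. Beyond the window one solution decays. We treat the three regions in this order.

\subsection{First region: oscillatory solutions}

For $0<x<N$ put
\[
\varphi(x)=\arccos\bigl((x/N)^\delta\bigr),\qquad S(x)=\int_x^N\varphi(t)\,dt,\qquad
\psi(x)=\frac{\e^{-\iu S(x)}}{\sqrt{\sin\varphi(x)}} .
\]
Write $\psi_n=\psi(n+\kappa)$ and $\Delta_n=\Imag(\bar\psi_n\psi_{n+1})$. For a real solution $y$ of \eqref{eq:rec}, put $Z_n=y_n\psi_{n+1}-y_{n+1}\psi_n$. Then
\begin{equation}\label{eq:recover}
\Delta_ny_j=\Imag(Z_n\bar\psi_j)\qquad(j=n,\,n+1).
\end{equation}
Finally, let $\Sigma_n=\sum_{j=n_0}^n(j/N)^\delta|\eta_j|/\mu_j$. The weights $(j/N)^\delta/(j\mu_j)$, $1\le j\le N$, have a bounded sum, and each fixed one tends to zero as $N\to\infty$. Hence, uniformly in $n\le N$,
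\begin{equation}\label{eq:Sigma}
\Sigma_n\le C\max_{n_0\le j\le n}j|\eta_j|,\qquad\text{and}\qquad\Sigma_n=o(1)\ \text{ if }j\eta_j\to0 .
\end{equation}

\begin{lemma}\label{lem:first}
Let $y$ be a real solution with $|y_0|+|y_1|\le C$. For $n_0\le m\le n\le N-N^{1/3}$,
\begin{gather}
|y_n|+\mu_n^{-1}|y_{n+1}-y_n|\le C\Gamma_n\mu_n^{-1/2},\label{eq:first}\\
|Z_n-Z_m|\le C\Gamma_n\bigl(m^{-1}+N^{1/2}(N-n)^{-3/2}+\Sigma_n\bigr).\label{eq:Z}
\end{gather}
\end{lemma}

\begin{proof}
We have $\sin^2\varphi(x)\asymp1-x/N$. So $\varphi(x)\asymp\mu_n$ for $|x-n-\kappa|\le1$, which gives $|\psi_{n\pm1}|\asymp|\psi_n|\asymp\mu_n^{-1/2}$ and $\Delta_n\asymp1$. Put $A=-\frac12\log\sin\varphi$ and $D=1/x+1/(N-x)$. Differentiation gives $|\varphi'|+|A'|\le CD$ and $|\varphi''|+|A''|\le CD^2$. By Taylor's formula at $x=n+\kappa$,
\[
\psi_{n\pm1}/\psi_n=\e^{\pm\iu\varphi}\bigl(1+\tfrac\iu2\varphi'\pm A'+O(D^2)\bigr).
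\]
Since $D\le C\mu_n$ in our range, $|\psi_{n+1}-\psi_n|\le C\mu_n^{1/2}$. Since $2A'\sin\varphi=-\varphi'\cos\varphi$, the first-order terms cancel in the sum of the two quotients, so
\[
|\psi_{n+1}+\psi_{n-1}-2\psi_n\cos\varphi(n+\kappa)|\le C\bigl(n^{-2}+(N-n)^{-2}\bigr)|\psi_n| .
\]
Now $Z_n-Z_{n-1}=y_n(\psi_{n+1}+\psi_{n-1})-\psi_n(y_{n+1}+y_{n-1})$. Insert \eqref{eq:rec}, and bound $y_{n-1},y_n$ by \eqref{eq:recover}. For $n>n_0$ we get
\[
|Z_n-Z_{n-1}|\le C\mu_n^{-1}\bigl(n^{-2}+(N-n)^{-2}+(n/N)^\delta|\eta_n|\bigr)|Z_{n-1}|.
\]
The sum of these coefficients from $m+1$ to $n$ is at most $C(m^{-1}+N^{1/2}(N-n)^{-3/2}+\Sigma_n)$. As $|Z_{n_0}|\le C$, Gronwall's inequality and \eqref{eq:Sigma} give $|Z_n|\le C\Gamma_n$ if $C_0$ is large enough. This proves \eqref{eq:Z}, and \eqref{eq:first} follows from \eqref{eq:recover}.
\end{proof}

\subsection{Second region: the turning point}

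Fix $T\ge1$. Uniformly for $n=N+tN^{1/3}$ with $|t|\le T$, equation \eqref{eq:rec} reads
\begin{equation}\label{eq:airy}
N^{2/3}(y_{n+1}-2y_n+y_{n-1})=(2\delta t+o(1))\,y_n+o(1)\,y_{n-1}.
\end{equation}

\begin{lemma}\label{lem:second}
For $y$ as in Lemma~\ref{lem:first} and $|n-N|\le TN^{1/3}$,
\[
|y_n|+N^{1/3}|y_{n+1}-y_n|\le C_T\Gamma_nN^{1/6}.
\]
\end{lemma}

\begin{proof}
In this window $N^{-1/3}\le\mu_n\le C_TN^{-1/3}$. So the claim follows from \eqref{eq:first} if $n\le N-N^{1/3}$. By \eqref{eq:airy}, each further step multiplies the left side by at most $1+C_TN^{-1/3}$, and there are $O(TN^{1/3})$ such steps.
\end{proof}

\subsection{Third region: the decaying solution}

\begin{lemma}\label{lem:third}
There are $\sigma\in(0,1/2)$ and $T_0\ge1$ with the following property. Put $n_+=\lceil N+T_0N^{1/3}\rceil$. There is a real solution $y$ whose ratios $r_n=y_n/y_{n-1}$ satisfy
\begin{equation}\label{eq:ratio}
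0<r_n\le1-\sigma\mu_n,\qquad\mu_{n+1}r_{n+1}\le(1-\sigma\mu_n/2)\,\mu_n\qquad(n\ge n_+).
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge N+N^{1/3}$ we have $(n/N)^\delta\ge1+c\mu_n^2$, while $\eta_n$, $\epsilon_n$ and $\kappa/n$ are $o(\mu_n^2)$ uniformly. So for a small fixed $\sigma$ we have $q_n\ge1+2\sigma^2\mu_n^2$ and $|\epsilon_n|\le\sigma^2\mu_n^2$. Also $\mu_n$ is nondecreasing in this range.

The ratios must satisfy $r_n=(1+\epsilon_n)/(2q_n-r_{n+1})$. If $0\le r_{n+1}\le1-\sigma\mu_{n+1}$ and $s=\sigma\mu_n$, this gives
\[
0<\frac{1+\epsilon_n}{2q_n}\le r_n\le\frac{1+s^2}{1+s+4s^2}\le1-s .
\]
Iterate backwards from $r_l=0$, and let $l\to\infty$ along a diagonal subsequence. The limiting ratios define a solution with the first property; we extend it to all $n$ by \eqref{eq:rec}.

Take $T_0=\sigma^{-2/3}$, so that $N\mu_n^3\ge1/\sigma$ for $n\ge n_+$. As $\mu_{n+1}^2-\mu_n^2\le1/N$, we get $\mu_{n+1}/\mu_n\le1+\sigma\mu_n/2$. The second property follows.
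\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}

The solution of Lemma~\ref{lem:third} decays exponentially, so it gives a square-summable solution $u^\lambda$. This is unique up to a factor because $J(\lambda)$ is self-adjoint. From now on $y$ corresponds to the normalized $u^\lambda$.

\emph{(i)} We may assume that $v$ is real and $|v_0|+|v_1|=1$. Let $\tilde y$ correspond to $v$ under \eqref{eq:y}. By Lemmas~\ref{lem:first} and~\ref{lem:second}, both $|y_n|$ and $|\tilde y_n|$ are at most $C\Gamma_n\mu_n^{-1/2}$ for $n\le n_+$. (For $n<n_0$ this is clear.) By \eqref{eq:ratio}, $\mu_ny_n^2$ decreases for $n\ge n_+$, so the bound on $y_n$ holds for all $n$. This proves (i) for $m\le n_+$.

For $m\ge n_+$ put $H_m=\tilde y_my_m$. Constancy of $W_m[v,u^\lambda]$ gives $|\tilde y_{m+1}y_m-\tilde y_my_{m+1}|\le C$. Hence $|H_{m+1}|\le r_{m+1}|H_m|+C$, and \eqref{eq:ratio} yields
\[
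\mu_{m+1}|H_{m+1}|\le(1-\sigma\mu_m/2)\,\mu_m|H_m|+C\mu_m .
\]
By induction, $\mu_m|H_m|\le\max\{\mu_{n_+}|H_{n_+}|,2C/\sigma\}\le C\Gamma_{n_+}^2$. For $n\ge m$ we conclude that
\[
|\tilde y_my_n|=|H_m|\,|y_n/y_m|\le C\Gamma_m\Gamma_n(\mu_m\mu_n)^{-1/2},
\]
as required.

\emph{(ii)} Now $j\eta_j\to0$, and $(\Gamma_n)$ is bounded. Take any sequence $\lambda\to0$ along which $\vartheta-\Theta$ converges modulo $2\pi$, say to $\xi$. We must show that $\sin\xi=0$.

Fix $n$. As $\lambda\to0$ we have $u^\lambda_n-\chi^\vartheta_n\to0$ and $S(n+\kappa)=NI_\delta-\pi(n+\kappa)/2+o(1)$. Thus
\[
y_n=a_n^{1/2}w_n\cos(n\pi/2-\vartheta)+o(1),\qquad\psi_n=\iu^n\e^{-\iu(\Theta+\pi/4)}+o(1).
\]
Since $a_n^{1/2}w_n\to1$, it follows that
\[
\lim_{m\to\infty}\limsup_{\lambda\to0}\,|Z_m-\iu\e^{\iu(\xi-\pi/4)}|=0 .
\]
Now let $n=\lfloor N-TN^{1/3}\rfloor$ with $T\ge1$ fixed. By \eqref{eq:Sigma} and \eqref{eq:Z}, $\limsup|Z_n-\iu\e^{\iu(\xi-\pi/4)}|\le CT^{-3/2}$. We have $\varphi(x)\sim\sqrt{2\delta(1-x/N)}$ as $x/N\to1$. Therefore $\Delta_n\to1$ and $S(n+\kappa)\to\zeta_T:=\frac23\sqrt{2\delta}\,T^{3/2}$. So \eqref{eq:recover} gives
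\begin{equation}\label{eq:match}
N^{-1/6}y_n=(2\delta T)^{-1/4}\bigl(\cos(\zeta_T-\pi/4+\xi)+O(T^{-3/2})\bigr)+o(1).
\end{equation}

Interpolate $N^{-1/6}y_n$ linearly as a function of $t=(n-N)N^{-1/3}$. By Lemma~\ref{lem:second}, these functions are uniformly bounded and uniformly Lipschitz on compact sets. So a subsequence converges locally uniformly to a function $Y$. Summing \eqref{eq:airy} by parts against a test function shows that $Y''=2\delta tY$. By Lemma~\ref{lem:third}, $Y$ is bounded on $[T_0,\infty)$. Hence $Y$ is a real multiple of $\Ai((2\delta)^{1/3}t)$.

Recall that $\sqrt\pi\,x^{1/4}\Ai(-x)=\cos(\frac23x^{3/2}-\frac\pi4)+o(1)$ as $x\to\infty$ \cite[Chapter~11]{Olv}. Comparing with \eqref{eq:match}, we find a real number $c'$ such that
\[
\cos(\zeta_T-\pi/4+\xi)-c'\cos(\zeta_T-\pi/4)\to0\qquad(T\to\infty).
\]
Evaluating at the zeros of the second cosine gives $\sin\xi=0$.\qed

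\subsection{Sharpness of the hypothesis}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} by perturbing $f_n$ in resonance with the oscillation of the solution. This keeps a fixed part of $R(\lambda)e_0$ far from the origin. We assume only Hypothesis~\ref{hyp}(i). All operators below are self-adjoint by Lemma~\ref{lem:basic}.

\begin{lemma}\label{lem:mirror}
There are $c_*,C_*>0$, depending only on $(a_n)$ and $\beta$, with the following property. Suppose that $f_n=n^\beta$ for all large $n$. For every sufficiently large $N$, one can change the entries $f_n$ with $N/4<n\le N/2$ by at most $C_*n^{\beta-1}\log n$ each, so that for $\lambda=2N^{-\delta}$ the new operator satisfies
\[
\sum_{n>N/4}|\langle e_n,R(\lambda)e_0\rangle|^2\ge c_*^2 .
\]
\end{lemma}

\begin{proof}
Put $n_1=\lfloor N/2\rfloor$, $n_2=\lfloor N/4\rfloor$ and $t_n=(n/N)^\delta$. We change $f_n$ so that $2q_n$ in \eqref{eq:rec} becomes $2q_n+V_n$. Here $V_n$ is real, $|V_n|\le\Lambda\log N/N$, and $V_n=0$ unless $n_2<n\le n_1$. This is a change of the allowed size. The constant $\Lambda$ is fixed below. Once $N$ is large, the other constants depend neither on $\Lambda$ nor on $(f_n)$.

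Let $u\ne0$ be a square-summable solution of the new equation at energy $\iu$, and define $y$ by \eqref{eq:y}. We fix $(y_n)_{n\ge n_1}$, which is not affected by $V$, and solve backwards:
\[
y_{n-1}=(2t_n+V_n)y_n-y_{n+1}+O(\zeta_n)(|y_n|+|y_{n+1}|)\qquad(1\le n\le n_1).
\]
Here $\zeta_n=n^{-2}+n^{-\alpha}+|q_n-t_n|+t_n-t_{n-1}$. For large $N$ we have $\sum_{n=1}^{n_1}\zeta_n\le C$, and $\zeta_n\le C/N$ for $n>n_2$. For $n\le n_1$ put
\[
E_n=|y_{n+1}-t_ny_n|^2+(1-t_n^2)|y_n|^2,\qquad
U_n=\Real\bigl(\bar y_n(t_ny_n-y_{n+1})\bigr),\qquad
\Phi_n=\sum_{j>n}|u_j|^2 .
\]
Then $E_n\asymp|y_n|^2+|y_{n+1}|^2$. The form defining $E_n$ is symmetric in $y_n,y_{n+1}$, so the recurrence gives
\begin{equation}\label{eq:energy}
E_{n-1}=E_n+2V_nU_n+O(\zeta_n+V_n^2)E_n .
\end{equation}
Green's identity gives $\Phi_n=a_n|\Imag(\bar u_nu_{n+1})|$. Thus $\Phi_n\asymp|\Imag(\bar y_ny_{n+1})|\le CE_n$.

We claim that for some $c_1>0$,
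\begin{equation}\label{eq:pair}
\Phi_n+|U_n|+|U_{n-1}|\ge2c_1E_n\qquad(n_2+1<n\le n_1).
\end{equation}
Let $U(x,x')=\Real(\bar x(tx-x'))$, where $t\in[4^{-\delta},2^{-\delta}]$. By homogeneity, compactness and the recurrence, it suffices to show that $\Imag(\bar xx')$, $U(x,x')$ and $U(2tx-x',x)$ have no common zero $(x,x')\ne0$. If the first vanishes, we may take $x,x'$ real. If the second vanishes too, then $x=0$ or $x'=tx$. The third then equals $tx'^2$ or $t(t^2-1)x^2$, respectively, and is not zero. This proves \eqref{eq:pair}.

For $n=n_1,n_1-1,\dots,n_2+1$ we choose in turn
\[
V_n=-\Lambda\frac{\log N}N\sgn U_n ,
\]
until we reach an index $n_*$ with $\Phi_{n_*}\ge c_1E_{n_*}$. We then put $V_n=0$ for $n\le n_*$. This rule is well defined, because $E_n$, $U_n$ and $\Phi_n$ depend only on the $V_j$ with $j>n$.

Suppose that no such index is reached. By \eqref{eq:energy} and \eqref{eq:pair}, each pair of steps lowers $\log E_n$ by at least $c_1\Lambda\log N/N$, up to errors with a bounded sum. Hence $E_{n_2}\le CN^{-c_1\Lambda/9}E_{n_1}$. But
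\[
0<E_{n_1}\le C(|y_{n_1+1}|^2+|y_{n_1+2}|^2)\le CN^\alpha\Phi_{n_2}\le CN^\alpha E_{n_2}.
\]
For $\Lambda=10\alpha/c_1$ and large $N$ this is a contradiction.

So $n_*$ exists. By \eqref{eq:energy}, $|u_0|^2+|u_1|^2\le CE_0\le CE_{n_*}\le C\Phi_{n_*}$. Rescale $u$ so that $u=R(\lambda)e_0$. Then $a_0u_1+(\lambda f_0-\iu)u_0=1$, so $|u_0|^2+|u_1|^2\ge c$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Start from $f_n=n^\beta$ and apply Lemma~\ref{lem:mirror} successively, with parameters $N_j$ and $\lambda_j=2N_j^{-\delta}$. Let $T_j$ be the operator with coupling $\lambda_j$ obtained at step $j$. Choose $\psi^j\in\ell_0$ with $\|(T_j-\iu)\psi^j-e_0\|\le c_*/4$. Take $N_{j+1}/4$ larger than $N_j$ and than all indices in the support of $\psi^j$.

The limiting sequence satisfies $f_n=n^\beta(1+O(\log n/n))$, and $J(\lambda_j)\psi^j=T_j\psi^j$. Thus both $R(\lambda_j)e_0$ and $(T_j-\iu)^{-1}e_0$ lie within $c_*/4$ of $\psi^j$. So the part of $R(\lambda_j)e_0$ on $n>N_j/4$ has norm at least $c_*/2$. Hence no subsequence of $R(\lambda_j)e_0$ converges in $\ell^2$.
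\end{proof}

\section{Proofs regarding higher-order squeezing}\label{sec:squeezing}

\begin{proof}[Proof of Theorem~\ref{thm:squeezing}]
The coefficients \eqref{eq:coeff} satisfy the assumptions of Theorem~\ref{thm:main}(iv) with
\[
\alpha=\frac k2,\qquad\beta=h,\qquad c_a=\frac m2+\frac{k+1}4,\qquad c_f=\frac{hm}k .
\]
Hence $\kappa=m/k-1/(4\delta)$. With $\lambda=k^\delta K$, formula \eqref{eq:Theta} gives $\Theta=\theta(K)-\pi m/(2k)$ in the $m$th summand. Apply Theorem~\ref{thm:main}(i) and (iv) to each summand of \eqref{eq:sum}, and use \eqref{eq:resid} to pass from the point $\iu$ to $k^{-k/2}\iu$. This proves the convergence. The function $\theta(K)$ is continuous and tends to infinity as $K\downarrow0$. So it accumulates at every point of $\T$, which identifies the set of limits.
\end{proof}

\begin{remark}
In the boundary coordinates of Teretenkov \cite[Section~3]{Ter}, the extension $A_k^\theta$ corresponds to the matrix $\e^{2\iu\theta}\operatorname{diag}(\e^{-\iu\pi m/k})_{m=0}^{k-1}$. Up to the scalar factor, this is one of the matrices obtained there by joining each escaping classical ray to an adjacent returning ray. The regularization thus selects this gluing, and only the common phase fails to converge.
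\end{remark}

\end{document}
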